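\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Singular sets of discrete flat surfaces]{Singular sets of discrete flat surfaces in hyperbolic 3-space and a sharp maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hoffmann, Rossman, Sasaki and Yoshida showed that the singular set of a discrete flat surface in $\HH$ is a graph with all valences at least two, provided that adjacent vertices of the surface are distinct and that the caustic has embedded faces. They asked whether one of these conditions is enough. We show that neither is, and that, with both removed, the conclusion can fail only at cone points and at local extrema of the focal distance. We then prove a maximum principle for immersed discrete holomorphic functions with cross ratios at most $-1$. For these functions, embedded faces alone do suffice, and the singular set moreover contains no cycle. The bound $-1$ is optimal, and the immersion condition cannot be omitted. As an application we prove the valence property for the discrete surface of the Airy equation and all of its parallel surfaces.
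\end{abstract}

\maketitle

\section{Introduction}

A flat front in hyperbolic $3$-space $\HH$ can be described, away from its umbilics, by a single holomorphic function $g$ \cite{GMM}, \cite{HRSY}. Such a front belongs to a family of parallel flat fronts, whose singular points sweep out the caustic. In the domain, the singular sets are the level sets of the harmonic function $\log|g'|$ \cite{KRSUY}. So a singular curve cannot end, and, by the maximum principle, it can neither be an isolated point nor bound a disk.

Hoffmann, Rossman, Sasaki and Yoshida \cite{HRSY} replaced $g$ by a discrete holomorphic function in the cross ratio sense \cite{BP}. They obtained discrete flat surfaces $f$, their parallel surfaces $f^d$, and a discrete caustic, and they defined the singular set $S_d$ of $f^d$ by intersecting edges of $f^d$ with faces of the caustic. The justification for this definition is \cite[Theorem 7.3]{HRSY}. It says that $S_d$ is a graph with valences at least two (away from the boundary, if there is one), under the following two conditions:
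\begin{enumerate}
\item[(A)] adjacent vertices of $f^d$ are always distinct;
\item[(B)] every face of the caustic is embedded.
\end{enumerate}
Whether one condition would be enough is left open in \cite[Section 9]{HRSY}. The difficulty found there is that the edge lengths of a discrete holomorphic function can have a strict interior minimum. Also, the principal example of that paper, related to the Airy equation, violates (B), and its singular set was examined only numerically.

The surfaces of \cite{HRSY} have since been placed in the theory of discrete linear Weingarten surfaces \cite{BHR}, \cite{RY}, and the converse of their Weierstrass representation has been proved \cite{DHS}, \cite{PPY}. The closest later work on singularities is that of Rossman and Yasumoto \cite{RY}, who detect singular vertices by sign changes of the principal curvatures, and relate this to the definition in \cite{HRSY}. A valence statement for a different class, the discrete affine minimal surfaces, is in \cite{Cr}. To our knowledge, the question about (A) and (B) has remained open.

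In this paper we will:
\begin{enumerate}
\item show, assuming neither (A) nor (B), that an interior point of valence less than two is either a cone point or a local extremum of the focal distance (Theorem \ref{thm:general});
\item prove a maximum principle for immersed discrete holomorphic functions with cross ratios at most $-1$ (Theorem \ref{thm:max});
\item deduce that for these functions (B) alone gives valences at least two, and also excludes cycles, for every $d$ (Theorem \ref{thm:main});
\item prove the valence property for the Airy example (Corollary \ref{cor:airy});
\item show that (A) alone is not enough, and that (B) alone is not enough either if we allow $g$ to fold or allow any constant cross ratio in $(-1,0)$ (Theorem \ref{thm:sharp}).
\end{enumerate}
For the radii of orthogonal circle patterns, which form a special class with cross ratio $-1$, a maximum principle is due to Schramm \cite{Sch}. Ours also comes from the angle sum at a vertex, but it requires a comparison of the angle sums at several vertices.

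Section \ref{sec:flat} fixes notation. In Section \ref{sec:caustic} we exhibit the singular sets as level sets of a function on the caustic, and in Section \ref{sec:general} we compute their valences. The maximum principle is proved in Section \ref{sec:max} and applied in Section \ref{sec:main}. The counterexamples are in Section \ref{sec:examples}.

\section{Smooth and discrete flat surfaces in $\HH$}\label{sec:flat}

\subsection{Smooth flat fronts}
We identify $\R^{3,1}$ with the Hermitian $2\times2$ matrices, and $\HH$ with those of determinant $1$ and positive trace. If $g$ is holomorphic with $g'\neq0$, and $E\in SL_2(\C)$ solves
\[ dE=E\begin{pmatrix}0&g'\\ 1/g'&0\end{pmatrix}dz\;, \]
then $f^d=E\,\mathrm{diag}(1/d,d)\,\bar E^T$, $d>0$, are parallel flat fronts, and $f^d$ is singular where $\log|g'|=-\log d$. Our first task is to find the discrete counterpart of $\log|g'|$.

\subsection{Discrete holomorphic functions}\label{sec:hol}
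Let $D\subseteq\Z^2$ be a product of two intervals of integers, finite or infinite. By a \emph{square} we mean a unit square of $D$, and we label its vertices $p,q,r,s$ cyclically, with $pq$ horizontal. Write $dg_{pq}=g_q-g_p$. A map $g:D\to\C$ is \emph{discrete holomorphic} if on each square
\[ \mathrm{cr}=\frac{dg_{pq}\,dg_{rs}}{dg_{qr}\,dg_{sp}}=\frac{\alpha_{pq}}{\alpha_{ps}}<0\;, \]
where $\alpha$ is a real function on edges taking equal values on opposite sides of squares. The flat surface also depends on a real parameter $\lambda\ne0$. Following \cite{HRSY}, we call vertical the direction in which $\lambda\alpha<0$; this convention also distinguishes the cross ratio from its reciprocal. So we can write
\[ \lambda\alpha_{(m,n)(m+1,n)}=a_m^2\;,\quad \lambda\alpha_{(m,n)(m,n+1)}=-b_n^2\;,\quad \mathrm{cr}=-k^2\;,\quad k=a_m/b_n\;, \]
with $a_m,b_n>0$. We take $a_m<1$, which keeps the surface in the sheet $\HH$ of the hyperboloid. We also retain the standing assumption of \cite[Sections 6 and 7]{HRSY}:

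\begin{quote}
{\bf Assumption:} The quadrilaterals of $g$ are properly embedded. Equivalently, each is a convex quadrilateral inscribed in a circle.
\end{quote}

We say $g$ is \emph{immersed} if any two quadrilaterals with a common edge lie on opposite sides of it (see \cite{AB}). The four angles at an interior vertex then add up to $2\pi$. This will be assumed only where stated.

The counterpart of $\log|g'|$ is the function on edges
\[ \tau_{pq}=\tau(pq)=\log\frac{|dg_{pq}|}{\sqrt{|\lambda\alpha_{pq}|}}\;. \]
The modulus of the cross ratio equation reads $\tau_{pq}+\tau_{rs}=\tau_{qr}+\tau_{sp}$. As $D$ is bipartite and simply connected, there is a function $u:D\to\R$ with
\[ \tau_{pq}=u_p+u_q\;. \]
This is the logarithmic form of the discrete metric of an isothermic net \cite{BS}. At a corner $p$ of a square, define the \emph{corner data}
\begin{equation}\label{eq:data}
\xi=e^{u_r-u_p}\;,\quad \eta=e^{u_q-u_s}\;,\qquad\text{so that}\quad \xi\eta=e^{\tau_{qr}-\tau_{ps}}\;.
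\end{equation}
The data of the same square at the vertically adjacent corner $s$ are $(\eta,\xi)$. Set
\[ F_k(\xi,\eta)=\frac{\xi^2\eta^2-1+k^2(\xi^2-\eta^2)}{2k\eta(1+\xi^2)}\;,\qquad \zeta(\xi,\eta)=\frac{\xi-\eta}{1+\xi\eta}\;. \]

\begin{lemma}\label{lem:angle}
The interior angle $\theta$ of the quadrilateral at $g_p$ satisfies
\begin{equation}\label{eq:angle}
-\cos\theta=F_k(\xi,\eta)\;,
\end{equation}
and we have
\begin{equation}\label{eq:adm}
|F_k(\xi,\eta)|<1\;,\qquad |k\,\zeta(\xi,\eta)|<1\;.
\end{equation}
Conversely, let $a_m$, $b_n$ and $u$ be given so that $|F_k|<1$ at all corners, and so that the angles defined by \eqref{eq:angle} add up to $2\pi$ at each interior vertex. Then these data come from an immersed discrete holomorphic function.
\end{lemma}

\begin{proof}
The lengths of the sides $pq$, $qr$, $rs$, $sp$ are proportional to $k\eta$, $\xi\eta$, $k\xi$, $1$. The angle at $g_r$ is $\pi-\theta$, so computing $|g_q-g_s|^2$ by the law of cosines in two ways gives \eqref{eq:angle}. The second inequality in \eqref{eq:adm} says that each horizontal side is shorter than the sum of the other three sides.

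Conversely, if $|F_k|<1$, the same computation shows that the two triangles with angles $\theta$ and $\pi-\theta$ fit together to form a convex inscribed quadrilateral with the required sides. Its cross ratio is negative and has modulus $k^2$. We lay out these quadrilaterals edge to edge, all with the same orientation. The angle condition makes this consistent around each vertex, hence on all of $D$.
\end{proof}

\subsection{Discrete flat surfaces and their normal geodesics}
The lift $E:D\to SL_2(\C)$ of \cite{HRSY} is a solution of
\[ E_q=\frac{E_p}{\sqrt{1-\lambda\alpha_{pq}}}\begin{pmatrix}1&dg_{pq}\\ \lambda\alpha_{pq}/dg_{pq}&1\end{pmatrix}\;. \]
The normal geodesics and the parallel discrete flat surfaces are
\[ \ell_p(t)=E_p\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}\bar E_p^T\;,\qquad f^d_p=\ell_p(t)\;,\qquad t=-\log d\;. \]
The letters $t$ and $d$ will always be related in this way. For $X\in\R^{3,1}$, let $\pi_p(X)\in\C$ be the upper right entry of $E_p^{-1}X(\bar E_p^T)^{-1}$. The kernel of the real linear map $\pi_p$ is the span of $\ell_p$.

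The next lemma rearranges the computation in \cite[Lemma 6.1]{HRSY}; compare also \cite[Section 3.1]{DHS}.

\begin{lemma}\label{lem:edge}
For each edge $pq$ there is a vector $V_{pq}\in\R^{3,1}$ such that $\pi_p(V_{pq})$ is a positive multiple of $dg_{pq}$ and, for all $t$,
\[ \ell_q(t)-\ell_p(t)=\begin{cases}\cosh(\tau_{pq}-t)\,V_{pq}&\text{if $pq$ is horizontal},\\ \sinh(\tau_{pq}-t)\,V_{pq}&\text{if $pq$ is vertical}.\end{cases} \]
\end{lemma}

\begin{proof}
We may take $E_p=I$. With $A=\lambda\alpha_{pq}$ and $dg=dg_{pq}$, multiplying out gives
\[ \ell_q(t)-\ell_p(t)=\frac{Ae^t+|dg|^2e^{-t}}{(1-A)|dg|^2}\begin{pmatrix}|dg|^2&dg\\ \overline{dg}&A\end{pmatrix}\;. \]
Now substitute $|dg|^2=|A|e^{2\tau_{pq}}$.
\end{proof}

Thus $\ell_p$ and $\ell_q$ span the $3$-dimensional space
\begin{equation}\label{eq:plane}
\Pi_{pq}=\pi_p^{-1}(\R\,dg_{pq})\;.
\end{equation}
The normal geodesics at the ends of a vertical edge $c$ meet in one point $C_c$, at the parameter $t=\tau(c)$. So $\tau(c)$ is a signed focal distance, and condition (A) says exactly that $\tau\neq t$ on all vertical edges.

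\section{The caustic and its height function}\label{sec:caustic}

\subsection{Faces of the caustic}
The points $C_c$ are the vertices of the caustic. Its edges are geodesic segments of two kinds. For a square $Q$, the edge $K_Q$ joins the points $C_c$ of the two vertical sides of $Q$. For a vertex $p$ lying on two vertical edges, the edge $K_p\subset\ell_p$ joins the points $C_c$ of those two edges, and may reduce to a point. Each horizontal edge $e=pq$ lying between two squares $Q$, $Q'$ gives a face $\cF_e$, bounded by $K_p$, $K_Q$, $K_q$, $K_{Q'}$.

These faces have convenient coordinates. For any horizontal edge $e=pq$, assign to $(\sigma,y)\in[0,1]\times(-1,1)$ the point of $\HH$ on the ray through
\[ \ell_p(\tau_e)+\sigma V_{pq}+y\,\ell_p'(\tau_e)=\frac{(1-\sigma)\ell_p(t)+\sigma\ell_q(t)}{\cosh(t-\tau_e)}\;,\qquad y=\tanh(t-\tau_e)\;. \]
The three vectors on the left are independent. So this chart is injective, and takes straight segments to geodesic segments. The lines $\sigma=0$ and $\sigma=1$ become $\ell_p$ and $\ell_q$, and the line $y=\tanh(t-\tau_e)$ becomes the edge $e^d=\overline{f^d_pf^d_q}$ of $f^d$. The edges $K_Q$ and $K_{Q'}$ are graphs of affine functions of $\sigma$, and $\cF_e$ is the closed region between the two graphs.

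Let $\delta_p$ be the value of $\tau$ on the vertical edge above $p$ minus its value on the one below, so that
\[ \delta_{(m,n)}=u_{m,n+1}-u_{m,n-1}\;. \]
The face $\cF_{pq}$ is then of one of four types:
\begin{itemize}
\item \emph{embedded}, that is, a convex quadrilateral, if $\delta_p\delta_q>0$;
\item \emph{crossed}, that is, two triangles meeting at a double point, if $\delta_p\delta_q<0$;
\item a triangle, if exactly one of $\delta_p$, $\delta_q$ is zero;
\item \emph{collapsed} to a segment, if $\delta_p=\delta_q=0$.
\end{itemize}
The singular set of $f^d$ defined in \cite{HRSY} is
\[ S_d=\bigcup_e\,(e^d\cap\cF_e)\;. \]

\subsection{The singular set as a level set}
The idea of intersecting two planes in the next lemma is taken from the proof of \cite[Theorem 7.3]{HRSY}. What matters here is that neither (A) nor (B) is needed.

\begin{lemma}\label{lem:match}
Let $e=pq$ and $\tilde e=sr$ be the horizontal sides of a square $Q$. If $\tau_{ps}=\tau_{qr}=t$, then $e^d=\tilde e^d=K_Q$. Otherwise $e^d$ and $\tilde e^d$ lie on different geodesics. In both cases, $e^d\cap K_Q=\tilde e^d\cap K_Q$.
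\end{lemma}

\begin{proof}
The first case follows from Lemma \ref{lem:edge}. In the second, assume for example that $\tau_{ps}\ne t$. Since $dg_{sp}$ and $dg_{sr}$ are not parallel, Lemma \ref{lem:edge} and \eqref{eq:plane} give $f_p^d\notin\Pi_{\tilde e}$. In particular the two geodesics differ.

The four vertices of $f^d$ on $Q$ are coplanar. This is contained in \cite[Theorem 4.6]{HRSY}, and can also be seen by summing the formula of Lemma \ref{lem:edge} around $Q$: the coefficients of $e^t$ and $e^{-t}$ give two independent linear relations among the four vectors $V$. Hence the vertices span a $3$-dimensional space, and it meets $\Pi_{\tilde e}$ in the span of $f_s^d$ and $f_r^d$. A point of $e^d\cap K_Q$ lies in both spaces, so it is on the geodesic through $\tilde e^d$. Being on $K_Q$, it has $0\le\sigma\le1$ in the chart of $\tilde e$, so it is in $\tilde e^d$. The reverse inclusion is symmetric.
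\end{proof}

Let $\cC$ be the complex obtained from disjoint copies of the faces $\cF_e$ by gluing neighboring faces along their common edge $K_p$ or $K_Q$. This is the caustic with accidental intersections of unrelated faces disregarded. For $x\in\cF_e$, let $T(x)$ be the unique $t$ for which $x\in e^d$. By Lemma \ref{lem:match}, this defines a continuous \emph{height function}
\[ T:\cC\to\R\;,\qquad T(C_c)=\tau(c)\;. \]
On each face, $T$ is a strictly increasing function of $y$.

\begin{definition}
The \emph{singular graph} of $f^d$ is $\Sigma_d=T^{-1}(t)$; its image in $\HH$ is $S_d$. A \emph{branch} at $x\in\Sigma_d$ is the germ in $\cC$ of a nondegenerate segment of some $e^d\cap\cF_e$ starting at $x$, and the \emph{valence} of $x$ is the number of branches. A point of $\cC$ is \emph{interior} if it lies on no edge that bounds only one face.
\end{definition}

Singular curves can of course stop at the boundary. When $D=\Z^2$, all points are interior.

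\section{Singularities of arbitrary discrete flat surfaces}\label{sec:general}

For consecutive vertical edges $c_0,\dots,c_{N+1}$ on one vertical line, we write $c_j^+$ and $c_j^-$ for the translates of $c_j$ by one step to the right and to the left. The \emph{neighbors} of the string $c_1,\dots,c_N$ are, in cyclic order,
\begin{equation}\label{eq:nbrs}
c_0,\;c_1^+,\dots,c_N^+,\;c_{N+1},\;c_N^-,\dots,c_1^-\;.
\end{equation}
An interior vertex of $\cC$ at height $t$ that lies in finitely many faces comes from a maximal string $c_1,\dots,c_N$, $N\geq1$, on which $\tau=t$.

\begin{definition}\label{def:peak}
Such a vertex is a \emph{peak} if $\tau-t$ does not take both a positive and a negative value on the neighbors \eqref{eq:nbrs}, and if the neighbors where it vanishes, if any, are consecutive. A point of $\Sigma_d$ is a \emph{cone point} if it lies in infinitely many faces of $\cC$.
\end{definition}

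So a peak is a local minimum or maximum of the focal distance. At a cone point, the images under $f^d$ of a half-infinite column of horizontal edges all pass through one point, as at the waist of an hourglass.

\begin{theorem}\label{thm:general}
Let $g$ be any discrete holomorphic function with properly embedded quadrilaterals.
\begin{enumerate}
\item For every $d$, an interior point of $\Sigma_d$ that is not a cone point has valence less than two if and only if it is a peak.
\item If the caustic has no half-infinite column of collapsed faces, then for all but countably many $d$, every interior point of $\Sigma_d$ has valence exactly two.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (A) rules out peaks. Condition (B) rules out cone points, because each point then lies in at most four faces. So part (1) contains \cite[Theorem 7.3]{HRSY}. It also shows that (A) alone gives valence at least two at all interior points except cone points.
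\end{remark}

\begin{proof}
In the chart of a face $\cF_e$ between squares $Q$ and $Q'$, write $K_Q$ as the graph of $\tanh(t-\tau_e)+h_Q(\sigma)$. The function $h_Q$ is affine, and at $\sigma=0,1$ it has the signs of $\tau-t$ on the corresponding vertical sides of $Q$. We have
\begin{equation}\label{eq:hh}
\Sigma_d\cap\cF_e=\{\sigma\in[0,1]\,|\,h_Q(\sigma)h_{Q'}(\sigma)\le0\}\;.
\end{equation}
Let $x\in\Sigma_d\cap\cF_e$ be interior and not a cone point.

\emph{Case 1: $0<\sigma(x)<1$.} The faces containing $x$ are consecutive faces $\cF_{e_0},\dots,\cF_{e_N}$ of one column, where $N\ge0$. Let $Q_j$ and $Q_{j+1}$ be the squares below and above $e_j$. Then $x$ lies on $K_{Q_1},\dots,K_{Q_N}$ and, being interior, not on $K_{Q_0}$ or $K_{Q_{N+1}}$.

If $N=0$, the inequality in \eqref{eq:hh} is strict at $x$, and there are two opposite branches. There are also two opposite branches if some $h_{Q_j}$ vanishes identically. In the remaining case, on $\cF_{e_0}$ the function $h_{Q_1}$ changes sign at $x$ while $h_{Q_0}$ is nonzero there. So $\cF_{e_0}$ contains exactly one branch, and likewise so does $\cF_{e_N}$. These run through the interiors of different faces, and are therefore distinct. The valence is always at least two.

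\emph{Case 2: $\sigma(x)\in\{0,1\}$.} Now the faces containing $x$ are those of the $2N+2$ horizontal edges at consecutive vertices $p_0,\dots,p_N$ of a vertical line, where $N\geq0$. We have $\tau=t$ on $c_j=p_{j-1}p_j$ for $1\le j\le N$, and $\tau\ne t$ on the next edges $c_0$ and $c_{N+1}$. If $N=0$, then $\tau-t$ has opposite signs on $c_0$ and $c_1$, because $x\in K_{p_0}$. Each of the two faces then contains one branch, and the valence is two.

Suppose $N\ge1$, and let $Q_j^\pm$ be the square between $c_j$ and $c_j^\pm$. For $1\le j\le N$, the function $h_{Q_j^\pm}$ vanishes at $x$, so elsewhere it has the sign of $\tau(c_j^\pm)-t$. For $j=0,N+1$, it has the sign of $\tau(c_j)-t$ near $x$. The $2N+2$ faces correspond to the adjacent pairs in the cyclic sequence of signs of $\tau-t$ on \eqref{eq:nbrs}. By \eqref{eq:hh}, a face contains a branch exactly when the product of its two signs is nonpositive. If the product is negative, the branch runs through the interior of the face. If a sign is zero, the branch runs along the corresponding edge $K_Q$, and is shared with the next face. Therefore the valence equals
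\[ \#\{\text{adjacent pairs of opposite signs}\}+\#\{\text{maximal blocks of zeros}\}\;. \]
If both signs occur, this is at least two, since each of the two arcs from a plus to a minus contributes. If only one sign occurs, it is the number of blocks of zeros. This proves (1).

For (2), discard the countably many $t$ that are heights of vertices of $\cC$ or of double points of crossed faces. Then Case 2 occurs only with $N=0$. In Case 1, no $h_Q$ vanishes identically, and a face in which $x$ lies on both edges $K_Q$ must be collapsed. Such a face contains no branch. So by hypothesis there are no cone points, and every interior point has exactly two branches.
\end{proof}

\section{A maximum principle for discrete holomorphic functions}\label{sec:max}

By Theorem \ref{thm:general}, condition (B) suffices precisely when it forbids peaks. To decide this we compare the angle at a corner with the quantity $\zeta$, which does not involve $k$ and changes sign when we pass to the vertically adjacent corner.

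\subsection{An inequality for inscribed quadrilaterals}

\begin{lemma}\label{lem:key}
Let $k,\xi,\eta>0$ with $\xi\eta\ge1$, and put $z=k\,\zeta(\xi,\eta)$.
\begin{enumerate}
\item If $|z|<1$, then $F_k(\xi,\eta)\ge z$, with equality only if $\xi\eta=1$.
\item Suppose $k\ge1$. Let $\xi'\ge\xi$ and $\eta'=\eta/\rho$ with $\rho\ge1$, and suppose $(\xi',\eta')$ satisfies \eqref{eq:adm}. Then
\[ F_k(\xi',\eta')\ge\tfrac12(\rho+\rho^{-1})\,z\;, \]
with equality only if $\xi'=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=(\xi\eta-1)/(k(\xi+\eta))\ge0$. Then
\[ 1+wz=\frac{2\eta(1+\xi^2)}{(\xi+\eta)(1+\xi\eta)}>0\;,\qquad F_k(\xi,\eta)=\frac{w+z}{1+wz}=z+\frac{w(1-z^2)}{1+wz}\;, \]
which gives (1).

For (2), note that $\zeta$ increases in its first variable and decreases in its second, so $z\le k\zeta(\xi',\eta')<1$. If $z\le-1$, the claimed inequality holds strictly, as $F_k(\xi',\eta')>-1$. So assume $|z|<1$. From
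\[ F_k(\xi,\eta)=\frac{(\eta^2+k^2)\xi^2-(1+k^2\eta^2)}{2k\eta(1+\xi^2)} \]
we see that $F_k$ is strictly increasing in $\xi$. It therefore suffices to prove the inequality for $\xi'=\xi$. Separating the terms in $\eta$ and $\eta^{-1}$, we find
\begin{equation}\label{eq:split}
F_k(\xi,\eta/\rho)=\rho^{-1}F_k(\xi,\eta)+\tfrac12(\rho-\rho^{-1})\,G\;,\qquad G=\frac{k^2\xi^2-1}{k\eta(1+\xi^2)}\;.
\end{equation}
Furthermore,
\[ G-z=\frac{k^2-1}{k\eta(1+\xi^2)}+k\,\frac{(\xi-\eta)^2+\xi^2\eta^2-1}{\eta(1+\xi^2)(1+\xi\eta)}\ge0\;. \]
This is the only place where $k\ge1$ is used. Inserting $G\ge z$ and $F_k(\xi,\eta)\ge z$ in \eqref{eq:split} completes the proof.
\end{proof}

\subsection{The maximum principle}

\begin{theorem}\label{thm:max}
Let $g$ be immersed, with all cross ratios at most $-1$. Let $c_0,\dots,c_{N+1}$, $N\ge1$, be consecutive vertical edges whose translates $c_j^\pm$ lie in $D$. Suppose that $\tau(c_0)\ge\tau(c_1)$ and $\tau(c_{N+1})\ge\tau(c_N)$, and that for both signs
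\begin{equation}\label{eq:hyp}
\begin{gathered}
\tau(c_j^\pm)\ge\tau(c_j)\quad(1\le j\le N)\;,\\
\tau(c_0^\pm)\ge\tau(c_1^\pm)\;,\qquad \tau(c_{N+1}^\pm)\ge\tau(c_N^\pm)\;.
\end{gathered}
\end{equation}
Then equality holds throughout \eqref{eq:hyp}. The same is true with all of the inequalities on $\tau$ reversed.
\end{theorem}

\begin{proof}
Choose coordinates so that $c_j$ joins $(0,j-1)$ to $(0,j)$. Let $Q_j^\pm$ be the square between $c_j$ and $c_j^\pm$. Its parameter has the form $k=a_\pm/\beta_j$, where $\beta_j=b_{j-1}$, $a_+=a_0$ and $a_-=a_{-1}$. Let $(\xi_j^\pm,\eta_j^\pm)$ be its corner data at $(0,j-1)$, so that its data at $(0,j)$ are $(\eta_j^\pm,\xi_j^\pm)$.

Let $L_j$ be the sum of $-\cos\theta$ over the two corners of $Q_j^+$ and $Q_j^-$ at the lower end of $c_j$, and let $U_j$ be the same sum at the upper end. For $\theta,\theta'\in(0,\pi)$, the number $-\cos\theta-\cos\theta'$ has the sign of $\theta+\theta'-\pi$. Since the four angles at $(0,j)$ add up to $2\pi$,
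\begin{equation}\label{eq:sign}
\operatorname{sgn}U_j=-\operatorname{sgn}L_{j+1}\qquad(0\le j\le N)\;.
\end{equation}
Define
\[ Z_j=a_+\zeta(\xi_j^+,\eta_j^+)+a_-\zeta(\xi_j^-,\eta_j^-)\qquad(1\le j\le N)\;. \]
For these $j$ we have $\xi_j^\pm\eta_j^\pm\ge1$, by \eqref{eq:data} and \eqref{eq:hyp}. So Lemmas \ref{lem:angle} and \ref{lem:key}(1) give
\begin{equation}\label{eq:inner}
\beta_jL_j\ge Z_j\;,\qquad \beta_jU_j\ge-Z_j\qquad(1\le j\le N)\;.
\end{equation}

Next we compare the data $(\xi',\eta')$ of $Q_0^\pm$ at $(0,0)$ with those of $Q_1^\pm$ at the same vertex. By \eqref{eq:data},
\begin{align*}
\log(\xi'/\xi_1^\pm)&=u_{\pm1,-1}-u_{\pm1,1}=\tau(c_0^\pm)-\tau(c_1^\pm)\ge0\;,\\
\log(\eta_1^\pm/\eta')&=u_{0,-1}-u_{0,1}=\tau(c_0)-\tau(c_1)\ge0\;.
\end{align*}
So Lemma \ref{lem:key}(2) applies with $k=a_\pm/\beta_0\ge1$, and, crucially, with the same $\rho$ on the right and on the left. We add the two resulting inequalities, and argue in the same way at $(0,N)$. This gives positive numbers $R$, $R'$ with
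\begin{equation}\label{eq:outer}
\beta_0U_0\ge R\,Z_1\;,\qquad \beta_{N+1}L_{N+1}\ge-R'Z_N\;.
\end{equation}

If $Z_1>0$, then $U_0$ and $L_1$ are both positive, contrary to \eqref{eq:sign}. Hence $Z_1\le0$, and similarly $Z_N\ge0$. For $1\le j<N$, \eqref{eq:sign} and \eqref{eq:inner} show that
\[ Z_j\le0\;\Longrightarrow\;U_j\ge0\;\Longrightarrow\;L_{j+1}\le0\;\Longrightarrow\;Z_{j+1}\le0\;, \]
and the same chain holds with strict inequalities. Thus every $Z_j$ is nonpositive, and none is negative, because $Z_N\ge0$. So all $Z_j$ vanish.

Now $U_0,\dots,U_N$ and $L_1,\dots,L_{N+1}$ are nonnegative by \eqref{eq:inner} and \eqref{eq:outer}, and hence zero by \eqref{eq:sign}. Every application of Lemma \ref{lem:key} was therefore an equality. The equality cases of that lemma give equality in \eqref{eq:hyp}.

Finally, replacing $u$ by $-u$ inverts all corner data, and this changes the signs of $F_k$ and $\zeta$. The only properties of $u$ used above, besides the assumed inequalities, are \eqref{eq:adm} and \eqref{eq:sign}, and both are preserved. This proves the reversed statement.
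\end{proof}

\section{Singularities when the caustic has no crossed faces}\label{sec:main}

\subsection{Removing condition (A)}
We come to our main result.

\begin{theorem}\label{thm:main}
Let $g$ be an immersed discrete holomorphic function with all cross ratios at most $-1$, and let $d>0$ be arbitrary.
\begin{enumerate}
\item If no face of the caustic is crossed, then there are no peaks. Thus every interior point of $\Sigma_d$ other than a cone point has valence at least two.
\item If all faces of the caustic are embedded, then every interior point of $\Sigma_d$ has two branches with different directions in $\HH$, and $\Sigma_d$ contains no cycle.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem includes the case $\mathrm{cr}\equiv-1$, considered in \cite[Section 9]{HRSY}. In part (2), the statement about directions means that the valence property holds for the subset $S_d$ of $\HH$, and not just for the abstract graph. The absence of cycles means that a singular curve can be continued in both directions, without returning to a point of $\cC$, until it meets the boundary or leaves every compact subset of $\cC$. The level curves of $\log|g'|$ behave in the same way.
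\end{remark}

\begin{proof}
(1) Suppose the string $c_1,\dots,c_N$ gives a peak, with $\tau\ge t$ on its neighbors, say. By maximality of the string, $\tau(c_0)>\tau(c_1)$ and $\tau(c_{N+1})>\tau(c_N)$. The four faces at the two ends of the string are not crossed, so the second line of \eqref{eq:hyp} holds. By Theorem \ref{thm:max}, $\tau=t$ on all $c_j^+$ and all $c_j^-$, $1\le j\le N$. These neighbors form two separate blocks in \eqref{eq:nbrs}, which contradicts Definition \ref{def:peak}. Now apply Theorem \ref{thm:general}.

(2) There are no cone points, so each interior point $x$ has two distinct branches, by (1). We return to the two cases in the proof of Theorem \ref{thm:general}. Since the faces are embedded, $N\le1$ in both. The two branches can therefore be chosen in one of the following positions:
\begin{enumerate}
\item[(i)] they are opposite on one edge $e^d$;
\item[(ii)] they lie on the images of the two horizontal sides of a square $Q$, and these images are not equal to $K_Q$;
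\item[(iii)] $x$ is a vertex of $f^d$, and they lie on images of horizontal sides of the two squares $pq^+r^+s$ and $pq^-r^-s$ adjacent to a vertical edge $ps$, one for each square.
\end{enumerate}
The directions differ in (i), and by Lemma \ref{lem:match} also in (ii). In (iii), since $g$ is immersed, $dg_{pq^+}$ and $dg_{pq^-}$ lie strictly on opposite sides of $\R\,dg_{ps}$. By Lemma \ref{lem:edge} and \eqref{eq:plane}, the geodesics $\ell_{q^+}$ and $\ell_{q^-}$ lie strictly on opposite sides of $\Pi_{ps}$. The same argument at $s$ shows that $\ell_{r^\pm}$ avoids $\Pi_{ps}$. As it meets $\ell_{q^\pm}$, it is on the same side as $\ell_{q^\pm}$. So the branches leave $x\in\Pi_{ps}$ to opposite sides.

It remains to exclude cycles. We first note that $\tau$ cannot have even a weak extremum at a vertical edge $c_1$ relative to its four neighbors. For a minimum, embeddedness of the faces would make the second line of \eqref{eq:hyp} hold strictly, contrary to Theorem \ref{thm:max} with $N=1$. A maximum is excluded in the same way.

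The complex $\cC$ is now a rectangular grid of convex quadrilaterals. A cycle in $\Sigma_d$ would bound a closed disk $\Omega\subset\cC$. Since $T$ is not constant on any open set, it has on $\Omega$ a minimum less than $t$ or a maximum greater than $t$. Consider a minimum, attained at a point $x$ of a face $\cF_e$. Then $x$ is a local minimum of the linear function $y$ on a convex polygon, so it belongs to the vertex or edge where $y$ is least. That set is connected and misses $\partial\Omega$, so the minimum is also attained at a vertex $C_c$ inside $\Omega$. As $T$ is monotone along each edge of $\cC$, we get $\tau\ge\tau(c)$ on the four neighbors of $c$, which we have just excluded. The case of a maximum is the same.
\end{proof}

\subsection{The example related to the Airy equation}
For $0<\gamma<2$, let $g$ be the discrete power function $z^\gamma$ on $D=\{m,n\ge0\}$, as in \cite[Section 2.2]{HRSY}. It has $\mathrm{cr}\equiv-1$, and $\gamma=4/3$ gives the discrete flat surface of the Airy equation. We use two known facts:
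\begin{itemize}
\item $g$ is immersed, and at each vertex with $m+n$ even, all edges have the same length \cite[Theorem 1 and Proposition 1]{AB};
\item $g_{m,n}=c_\gamma(m+in)^\gamma\bigl(1+O((m^2+n^2)^{-1})\bigr)$ as $m^2+n^2\to\infty$, for a constant $c_\gamma>0$ \cite[Theorem 1]{BI}.
\end{itemize}

\begin{corollary}\label{cor:airy}
For the discrete power function with $\gamma\neq1$, and for every $d$, the graph $\Sigma_d$ is finite and all of its interior points have valence at least two.
\end{corollary}

\begin{proof}
Each horizontal edge has an end $p$ with $m+n$ even, and $\delta_p=0$ there. So no face is crossed. By the asymptotic formula, $|dg|=\gamma c_\gamma|m+in|^{\gamma-1}(1+o(1))$. Thus $\tau$ tends to $+\infty$ if $\gamma>1$, and to $-\infty$ if $\gamma<1$. Only finitely many faces meet $\Sigma_d$, so there are no cone points, and Theorem \ref{thm:main}(1) applies.
\end{proof}

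\section{Examples showing that the hypotheses are sharp}\label{sec:examples}

\begin{theorem}\label{thm:sharp}
Neither {\rm(A)} alone nor {\rm(B)} alone implies that the valences are at least two, even for immersed $g$ on $\Z^2$. In addition:
\begin{enumerate}
\item under {\rm(A)} alone, points of valence exactly one can occur;
\item for every constant cross ratio, there is a non-immersed $g$ on $\Z^2$ satisfying {\rm(B)} for which some $S_d$ is a single point;
\item let $D$ be finite, with at least three columns and four rows of vertices, and let $k>0$. Then {\rm(B)} implies valence at least two at interior points, for all $d$ and all immersed $g$ on $D$ with $\mathrm{cr}\equiv-k^2$, if and only if $k\ge1$.
\end{enumerate}
\end{theorem}

The ``if'' part of (3) is Theorem \ref{thm:main}. All of the other claims are proved by the following five examples.

\subsection{Condition (A) without condition (B)}

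\begin{example}
The discrete hourglass was already noted in \cite{HRSY} as a counterexample when both conditions are dropped. In fact most of its parallel surfaces satisfy (A). Take $g_{m,n}=e^{\mu m+i\nu n}$ on $\Z^2$, with $\mu>0$ and $0<\nu<\pi$. This is immersed, with constant cross ratio $-\sinh^2(\mu/2)/\sin^2(\nu/2)$. On vertical edges $\tau=\mu m+\mathrm{const}$, so all faces are collapsed. If $t$ is not one of these values, then (A) holds and $\Sigma_d$ is a single cone point.
\end{example}

The next two examples use the following observation. The strip $\{0,1\}\times\Z$ has no interior vertices. So by Lemma \ref{lem:angle}, for any constant $k$, every function $u$ on the strip with $\sup|u|$ sufficiently small comes from some $g$. We can extend this $g$ to $\Z^2$ by folding, that is, by $g_{m+2,n}=g_{m,n}$. The extension has the same cross ratio and properly embedded quadrilaterals, and $E_{m+2,n}=E_{m,n}$. In particular the sets $S_d$ are unchanged.

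\begin{example}
For small $\varepsilon>0$, let $u_{0,n}=-\varepsilon$. Let $u_{1,n}=2\varepsilon$ for negative odd $n$, and $u_{1,n}=\varepsilon$ otherwise. Then $\tau=-2\varepsilon$ on the left side of the strip. On the right side, $\tau=2\varepsilon$ above $(1,0)$ and $\tau=3\varepsilon$ below it. So the face at $n=0$ is a triangle with vertices at these three heights, and all other faces are collapsed. For $t=0$, condition (A) holds, and $S_1$ is one nondegenerate segment across the triangle. Its two ends are cone points of valence one.
\end{example}

\subsection{Condition (B) without condition (A)}

\begin{example}
On the strip, let $u_{m,n}=\varepsilon(m+\arctan|n-\frac12|)$, and extend by folding. Then $\delta_{(m,n)}$ is positive for $n\ge1$ and negative for $n\le0$, so all faces are embedded. Among the vertical edges of the strip, $\tau$ attains its minimum only at $(0,0)(0,1)$. When $t$ is this minimum, $S_d$ is a single point.
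\end{example}

\begin{example}\label{ex:finite}
Let $k=a/b<1$, and let $D$ be finite and contain $\{-1,0,1\}\times\{-1,0,1,2\}$. Choose $\mu$ with
\[ a^2<2\mu<b^2\;. \]
The function $z_{m,n}=am+ib(n-\frac12)$ has cross ratio $-k^2$. Linearizing the cross ratio equation at $z$, we get the following condition on a variation $h$: the sum of $dh/dz$ over the two horizontal sides of a square equals its sum over the two vertical sides. The horizontal sum minus the vertical sum is $-(a^2+b^2)$ for $z^3$, is $4$ for $\bar z$, and is $0$ for $(-1)^{m+n}$. So
\[ h=-\frac13\Bigl(z^3+\frac{a^2+b^2}{4}\,\bar z\Bigr)+\frac{ib\mu}{2}(-1)^{m+n} \]
is a solution.

Prescribe $g=z+\varepsilon h$ on the left and bottom sides of $D$, and solve $\mathrm{cr}=-k^2$ one square at a time. The solution is analytic in $\varepsilon$ near $0$, and the linearized equation determines each fourth vertex uniquely. Hence $g=z+\varepsilon h+O(\varepsilon^2)$ on $D$, and $g$ is immersed for small $\varepsilon>0$. On the edge $(m,n)(m,n+1)$ we find
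\[ \tau=\varepsilon\,\mathrm{Re}\frac{dh}{dz}+O(\varepsilon^2)=\varepsilon\bigl(b^2n^2-a^2m^2-\mu(-1)^{m+n}+\mathrm{const}\bigr)+O(\varepsilon^2)\;. \]
Therefore
\[ \delta_{(m,n)}=\varepsilon\bigl(b^2(2n-1)-2\mu(-1)^{m+n}\bigr)+O(\varepsilon^2) \]
has the sign of $2n-1$, and all faces are embedded. To first order, the value of $\tau$ on $(0,0)(0,1)$ is exceeded by $\varepsilon(2\mu-a^2)$ on the left and right neighbors, and by $\varepsilon(b^2+2\mu)$ on the upper and lower neighbors. So this edge gives a peak of valence zero.
\end{example}

\begin{example}\label{ex:entire}
We now construct an immersed $g$ on all of $\Z^2$, satisfying (B), for which some $\Sigma_d$ is nonempty and has no branches. Fix $0<k<1$ and $b_n=\frac12$. We look for $u$ with
\[ u_{m,1-n}=u_{m,n}=u_{m,n+6}=u_{-m,n}\;, \]
so that $u$ is determined by the vectors $v^m=(u_{m,1},u_{m,2},u_{m,3})$, $m\ge0$. For $v\in\R^3$ we accordingly put $v_0=v_1$ and $v_4=v_3$, and we call $v$ \emph{increasing} if $v_1<v_2<v_3$.

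Consider a column of squares with cross ratio $-\kappa^2$, with values $v$ on its left side and $v+\kappa w$ on its right side. By \eqref{eq:angle}, the two angles at the $n$-th left vertex add up to $\pi+\Lambda_n(\kappa,v,w)$, where
\[ \Lambda_n=\sum_{j=n\pm1}\arcsin\frac{\kappa^{-1}\sinh\bigl(\kappa(w_n+w_j)\bigr)+\kappa\sinh\bigl(2(v_j-v_n)+\kappa(w_j-w_n)\bigr)}{2\cosh(v_j-v_n+\kappa w_j)} \]
for $n=1,2,3$. At the right vertices, the corresponding quantity is $\Lambda(\kappa,v+\kappa w,-w)$. For small $v$ and $w$, the arguments of $\arcsin$ lie in $(-1,1)$, and $\Lambda$ is analytic, also at $\kappa=0$. Note that $\Lambda(0,v,w)$ is odd in $w$. The linear part of $\Lambda$ in $(v,w)$ is
\begin{equation}\label{eq:lin}
\kappa\Delta v+2w+\tfrac12(1+\kappa^2)\Delta w\;,\qquad \Delta v=(v_2-v_1,\;v_1-2v_2+v_3,\;v_2-v_3)\;.
\end{equation}
Here $\Delta$ has eigenvalues $0,-1,-3$, and its image consists of the vectors with sum zero.

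We begin with the two central columns, where we take $\kappa=k$. The map \eqref{eq:lin} is onto, so near the origin $\{\Lambda(k,v,w)=0\}$ is a manifold tangent to its kernel. That kernel contains the vector with
\[ w=(0,-2,2)\;,\qquad v_1=0\;,\qquad v_2=k^{-1}+k\;,\qquad v_3-v_2=2(k^{-1}-k)\;. \]
Because $k<1$, both $v$ and $v+kw$ are increasing. For small $\varepsilon>0$, there is a nearby kernel vector with $w=(\varepsilon,-2,2-\varepsilon)$, as this $w$ has sum zero. Following a curve tangent to it, we obtain arbitrarily small solutions of $\Lambda(k,v,w)=0$ with $v$ and $v+kw$ increasing and $w_1>0$. Set
\[ v^0=v\;,\qquad v^1=v+kw\;,\qquad \omega^1=-\Lambda(k,v^1,-w)\;. \]
By symmetry, the angle sums on the line $m=0$ are $2\pi$. Those on $m=1$ will be $2\pi$ if the next column has $\Lambda=\omega^1$.

We add the remaining columns one at a time, making them thin. Since $2+\frac12\Delta$ is invertible, the equation $\Lambda(\kappa,v,W)=\omega$ has an analytic solution $W(\kappa,v,\omega)$, for small $\kappa$ and for $(v,\omega)$ in an open neighborhood $\mathcal U$ of the origin. We take the solution above small enough that $(v^1,\omega^1)\in\mathcal U$. Define
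\[ \Psi_\kappa(v,\omega)=\bigl(v+\kappa W,\;-\Lambda(\kappa,v+\kappa W,-W)\bigr)\;. \]
By the oddness noted above, $\Psi_0$ is the identity. The set
\[ \mathcal O=\{(v,\omega)\in\mathcal U\,|\,v^0_1<v_1<v_2<v_3\} \]
is open and contains $(v^1,\omega^1)$. So we can successively choose $\kappa_m\in(0,1)$, $m\ge1$, so small that $(v^{m+1},\omega^{m+1})=\Psi_{\kappa_m}(v^m,\omega^m)$ lies in $\mathcal O$. We give the $m$-th column the cross ratio $-\kappa_m^2$, and reflect in $m=0$. All angle sums are now $2\pi$, and Lemma \ref{lem:angle} gives an immersed $g$ on $\Z^2$.

Every $v^m$ is increasing. Hence $\delta_{(m,n)}$ is positive for $n\equiv1,2,3$ and negative for $n\equiv4,5,6$ modulo $6$, and (B) holds. On vertical edges $\tau\ge2v_1^0$, with equality exactly on the edges $(0,6j)(0,6j+1)$. So for $t=2v^0_1$, the graph $\Sigma_d$ consists of isolated points. This completes the proof of Theorem \ref{thm:sharp}.
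\end{example}

\begin{remark}
The condition on the faces in Theorem \ref{thm:main}(1) is also needed. For small $\varepsilon>0$, the function $g_{m,n}=am+ibn+i\varepsilon(-1)^{m+n}$ tiles the plane by congruent isosceles trapezoids. Its cross ratio is the constant $-(a^2+4\varepsilon^2)/(b^2-4\varepsilon^2)$, which can be any negative number. The lengths of its vertical edges alternate like a checkerboard, so every face of the caustic is crossed and every vertex is a peak.
\end{remark}

Example \ref{ex:finite} has constant cross ratio on a finite domain of arbitrary size, while Example \ref{ex:entire} is defined on $\Z^2$ but has nonconstant cross ratio. We have not decided whether a peak can occur under (B) for an immersed function on all of $\Z^2$ with constant cross ratio in $(-1,0)$.

\end{document}
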